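\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{obs}{Observation}{\bfseries}{\itshape}
\newcommand{\parbf}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\D}{\mathcal D}
\newcommand{\bbB}{\mathbb B}
\newcommand{\inp}{\mathsf i}
\newcommand{\out}{\mathsf o}
\newcommand{\kw}[1]{\mathsf{#1}}

\title{The Complexity of Bounded Synthesis\\ of Register Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bounded synthesis asks whether a universal co-B\"uchi automaton with $n$ states and $r$ registers is realized by a transducer with $k$ registers.
Khalimov, Maderbacher, and Bloem proved the problem decidable and left the lower bound open.
We determine its complexity for all $r$ and $k$, up to a constant factor in the exponent.
Let $m=n\sum_{j=0}^r\binom rj k^{r-j}B_j$, where $B_j$ is the $j$th Bell number.
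First, we solve the problem in time $m^{O(m)}$, times a polynomial in the input size.
Second, we prove that every algorithm needs $m^{\Omega(m)}$ steps, for every $r$, every $k$, and every sufficiently large $n$.
This bound uses no complexity assumption.
We also show that the problem is 2\textsc{ExpTime}-complete, already for deterministic automata and transducers with one register.
\end{abstract}

\section{Introduction}

Reactive systems often handle values, such as process identifiers or packets, that come from a huge or infinite domain.
Register automata~\cite{KF94} and register transducers model such systems by a finite control and a few registers, whose contents can be compared with incoming values.
The synthesis problem is to turn a specification automaton into a transducer all of whose behaviours it accepts.

For universal register automata this problem is undecidable~\cite{EFR21}.
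Khalimov, Maderbacher, and Bloem~\cite{KMB18} showed that it is decidable when the number $k$ of transducer registers is given.
For an automaton with $n$ states and $r$ registers, their procedure is exponential in $n$ and doubly exponential in $k+r$, and they left the lower bound open.
Khalimov and Kupferman~\cite{KK19} made the dependence on $k$ singly exponential, with a bound governed by $n(k+r)^r$.
Exibard, Filiot, and Khalimov~\cite{EFK22} extended decidability to ordered domains.
To our knowledge, the best lower bound so far is the \textsc{ExpTime}-hardness inherited from synthesis without registers~\cite{EFK22}.
Dauvier, Filiot, and Reynier~\cite{DFR26} proved 2\textsc{ExpTime}-completeness for specifications in constraint LTL.
But that hardness is present already in plain LTL, and it does not carry over to automata.

We show that the complexity of bounded synthesis is $m^{\Theta(m)}$, where
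\[
  m=n\cdot B(r,k),\qquad B(r,k)=\sum_{j=0}^r\binom rj k^{r-j}B_j .
\]
The upper bound (Theorem~\ref{thm:upper}) refines the approach of~\cite{KMB18,KK19}.
Our main result is the matching lower bound (Theorem~\ref{thm:time}).
It is unconditional, the constant in its exponent is absolute, and it holds for all $r,k\ge1$ once $n$ exceeds a threshold that depends only on the algorithm.
For example, for fixed $r$ and fixed large $n$, the cost as a function of $k$ is $2^{\Theta(k^r\log k)}$.
The same bound $m^{\Theta(m)}$ is tight for the number of transducer states, provided that $n$ is at least a constant times $\log\log m$ (Theorem~\ref{thm:states}).
Finally, the problem is 2\textsc{ExpTime}-complete, even for deterministic automata and $k=1$ (Theorem~\ref{thm:complete}).

The lower bounds come from one simulation, which rests on two ideas.
The first is to store information in the \emph{order} between the runs of a co-B\"uchi automaton.
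With $N$ runs this gives about $N\log N$ bits of read-write memory.
We enforce the order by forbidding cycles among the edges that occur infinitely often, a device from Michel's lower bound for complementation~\cite{Michel,Loding}.
The second idea is a protocol that makes each of the $B(r,k)$ equality types of the automaton's registers an addressable memory cell.
It needs no spare register and only a constant factor in states.
To bound what the transducer remembers, we make it output the values it has stored, as in the undecidability proof of~\cite{EFR21}.

\section{Definitions}

Fix an infinite data-domain $\D$ and a value $d_0\in\D$.
Let $[k]=\{1,\dots,k\}$ and $\bbB=\{\mathit{true},\mathit{false}\}$.
Logarithms are binary.
We use the models of~\cite{KMB18}.

\subsection{Register Automata}

Let $I$ and $O$ be finite sets of Boolean inputs and outputs, and let $P=I\cup O$.
A \emph{word} is a sequence in $(2^P\times\D\times\D)^\omega$.
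The two data components are the \emph{data-input} $\inp$ and the \emph{data-output} $\out$.

A \emph{universal co-B\"uchi register automaton} $A$, or just \emph{automaton}, has registers $\rho_1,\dots,\rho_r$ with $r\ge1$, a finite set of states $Q$, an initial state $q_0$, a set $F\subseteq Q$, and a finite set of transitions.
A transition consists of a source state, a letter from $2^P$, a guard, a set of registers, and a target state.
The guard is a Boolean formula over the atoms $\inp=\rho_j$ and $\out=\rho_j$.
A run starts in $q_0$ with $d_0$ in all registers.
At each position it takes a transition whose letter and guard match, and then stores $\inp$ into the given registers.
A run that has no matching transition dies.
A run is \emph{rejecting} if it is infinite and visits $F$ infinitely often.
A word is \emph{accepted} if it has no rejecting run.
The automaton is \emph{deterministic} if at most one transition matches in every situation.

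The size $|A|$ is the length of a description that lists the states, registers, letters, and transitions.
Expanding the guards into tables, as in~\cite{KMB18}, costs a factor $2^{O(r)}$, which does not affect the bounds $m^{O(m)}$ and $m^{\Omega(m)}$.

\subsection{Register Transducers}

A \emph{$k$-register transducer} $T$, where $k\ge1$, has a finite or infinite set of states $S$, an initial state, and a function
\[
  S\times 2^I\times 2^{[k]}\;\to\;2^O\times[k]\times2^{[k]}\times S .
\]
Its registers initially hold $d_0$.
At each position it sees the Boolean input and the \emph{guard}, which is the set of its registers equal to $\inp$.
It emits a Boolean output and the content of one register as $\out$.
Then it stores $\inp$ into a set of registers and changes its state.
We write $T\models A$ if $A$ accepts every word that $T$ produces.

\subsection{Synthesis Problem}

The automaton $A$ is \emph{$k$-realizable} if $T\models A$ for some $k$-register transducer $T$.
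The \emph{bounded synthesis problem} is:
\begin{itemize}
\item Given: an automaton $A$ and a number $k$.
\item Return: a $k$-register transducer $T\models A$ if there is one, and ``unrealizable'' otherwise.
\end{itemize}
Our lower bounds on time hold for the decision version.
Algorithms are deterministic multi-tape Turing machines, and $k$ may be given in unary or in binary unless we say otherwise.

\parbf{Types}
Let $K\subset\D$ be finite.
Two tuples in $\D^r$ have the same \emph{$K$-type} if a permutation of $\D$ that fixes $K$ pointwise maps one to the other.
A $K$-type is given by the components that lie in $K$, their values, and a partition of the remaining components.
Hence there are $B(r,|K|)$ types.
The function $B$ is monotone in its second argument, and
\[
  k+r\;\le\;(k+1)^r\;\le\;B(r,k)\;\le\;(k+r)^r .
\]
Throughout, $n$ is the number of states of the automaton and $m=n\cdot B(r,k)$.

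\section{Solving the Bounded Synthesis Problem}

As in~\cite{KMB18,KK19}, we replace data-values by the equalities between them and obtain a finite game.
The equalities among the transducer's own registers evolve deterministically.
We therefore keep them in the game, and only the remaining information is determinized.

\subsection{Actions and the Boolean Automaton ($H$)}

An \emph{action} $\alpha=(\iota,g,\omega,j,a)$ consists of a Boolean input $\iota$, a guard $g\subseteq[k]$, a Boolean output $\omega$, an output register $j\in[k]$, and a store set $a\subseteq[k]$.
Let $\pi$ be the partition of $[k]$ into registers with equal contents.
A guard is \emph{possible} in $\pi$ if it is empty or a block of $\pi$.
After the action, the partition $\pi\cdot\alpha$ consists of the non-empty sets among $g\cup a$ and $C\setminus a$, for the blocks $C\ne g$ of $\pi$.

A sequence $(\pi_0,\alpha_0)(\pi_1,\alpha_1)\dots$ is \emph{legal} if $\pi_0=\{[k]\}$, each guard is possible, and $\pi_{t+1}=\pi_t\cdot\alpha_t$.
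A word \emph{follows} this sequence if $k$ registers, initialized to $d_0$ and updated by the store sets, yield the stated guards and the data-outputs of the word, and the Boolean signals agree.

The \emph{pattern} of $(\bar u,\bar v)\in\D^k\times\D^r$ is the equality relation on its $k+r$ components.
Exactly $B(r,|\pi|)\le B(r,k)$ patterns induce $\pi$ on the first $k$ components.
For each $\pi$, number these patterns starting from $1$, giving the pattern with all components equal the number $1$.

The non-deterministic B\"uchi automaton $H$ reads pairs $(\pi,\alpha)$.
It has the $m$ states $Q\times[B(r,k)]$, the initial state $(q_0,1)$, and the accepting states $F\times[B(r,k)]$.
It moves from $(q,e)$ to $(q',e')$ on $(\pi,\alpha)$, where $\alpha=(\iota,g,\omega,j,a)$, if there are $\bar u$, $\bar v$, and $d\in\D$ such that:
\begin{itemize}
\item $(\bar u,\bar v)$ has the $e$th pattern over $\pi$, and $g=\{l: u_l=d\}$;
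\item $A$ can move from $(q,\bar v)$ to some $(q',\bar v')$ on $(\iota\cup\omega,d,u_j)$; and
\item $(\bar u',\bar v')$ has the $e'$th pattern over $\pi\cdot\alpha$, where $\bar u'$ is $\bar u$ with $d$ stored into $a$.
\end{itemize}

\begin{obs}\label{obs:H}
$H$ accepts a legal sequence iff some word that follows the sequence has a rejecting run in $A$.
\end{obs}

\begin{proof}
The states and patterns along a rejecting run form an accepting run of $H$.

Conversely, given an accepting run of $H$, we build the word and the run of $A$ step by step.
Suppose that the current register contents have the pattern named by the current state of $H$.
The next transition of $H$ has witnesses $\bar u,\bar v,d$ with the same pattern.
So a permutation of $\D$ maps $(\bar u,\bar v)$ to the current contents.
Take the image of $d$ as the next data-input.
All guards keep their truth values, and the new contents have the required pattern.
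\qed
\end{proof}

\subsection{The Synthesis Game}

We use two known facts.
A B\"uchi automaton with $m$ states can be converted into a deterministic parity automaton with at most $2m^m m!$ states and $2m$ priorities, in time polynomial in the size of the result~\cite{Piterman}.
A parity game with $V$ vertices and $O(\log V)$ priorities can be solved, and a positional winning strategy computed, in time polynomial in $V$~\cite{Calude,JL}.

Determinize $H$, and consider the game whose positions are pairs of a partition $\pi$ and a state of the deterministic automaton.
In each round the environment picks $\iota$ and a possible guard $g$, the system picks $(\omega,j,a)$, and both components are updated.
The system wins if the resulting legal sequence is not accepted.

Strategies of the system are $k$-register transducers, up to their behaviour on impossible guards, which never occur.
By Observation~\ref{obs:H}, a strategy is winning iff the transducer satisfies $A$.
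Since $k<m$, there are at most $k^k\cdot2m^m m!\le2m^{3m}$ positions, and a positional strategy uses these as its states.
We also have $2^r\le m$ and $2^{|P|}\le|A|$, and the transitions of $H$ can be computed using $k+r+1$ data-values.
So the game can be built in time $m^{O(m)}|A|^{O(1)}$.
After adding isolated vertices, it has at least $2^{2m}$ vertices, and the second fact applies.

\begin{theorem}\label{thm:upper}
The bounded synthesis problem can be solved in time $m^{O(m)}|A|^{O(1)}$.
Every $k$-realizable automaton is realized by a $k$-register transducer with at most $2m^{3m}$ states.
\end{theorem}

\section{Simulating Alternating Machines}\label{sec:simulation}

We now construct automata whose realizability expresses that an alternating machine accepts in space $\Theta(m\log m)$.
There are three steps.

(\textbf 1) We simulate the machine by a \emph{ring machine}, which has only $N$ cells, but can compare and swap \emph{keys} held in them.
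(\textbf 2) We turn the ring machine into a game in which one player names cells and reports what the machine does.
A universal automaton that remembers one cell ensures that the reports are eventually true.
(\textbf 3) We implement the cells as register types.

\subsection{Ring Machines ($R_M$)}

An \emph{alternating machine} $M$ has $|M|$ states and a one-way infinite binary tape, initially filled with zeros.
It has no input.
In each step Adam picks a bit, then Eve picks a bit, and the transition depends on the state, the scanned symbol, and the two bits.
We say that $M$ \emph{accepts in space $s$} if Eve can force the accepting state while the head stays on the first $s$ squares.
Define
\[
  \sigma(N)=\sum_{i=1}^N\lfloor\log i\rfloor .
\]
Then $\sigma$ is monotone, $\sigma(N)\ge N-1$, and $N(\log N-3)\le\sigma(N)\le N\log N$.

A \emph{ring machine} has a finite control and works on cells $1,\dots,N$ arranged in a ring.
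Each cell holds a symbol from a finite alphabet and a key.
One more key is held in the machine's \emph{hand}.
The $N+1$ keys are distinct elements of a linear order.
In a step, the machine observes whether it is at cell $1$, the symbol in the current cell, and whether the key in its hand is smaller than the key in that cell.
It also receives a bit from Adam and a bit from Eve.
It then changes its state, writes a symbol, possibly swaps the two keys, and moves to the next cell.

\begin{lemma}\label{lem:ring}
From $M$ one can construct in polynomial time a ring machine $R_M$ with $O(|M|)$ states, over an alphabet independent of $M$, that has a state $\kw{start}$ and a set of other states called query states.
From every configuration in state $\kw{start}$, on every ring of $N\ge1$ cells, it simulates $M$ from the beginning, as follows.
\begin{itemize}
\item Each visit to a query state performs one step of $M$ with the two given bits. In all other states the bits are ignored.
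\item It enters a sink when the head of $M$ is outside the first $\sigma(N)$ squares. Otherwise it returns to $\kw{start}$ exactly when $M$ accepts.
\item It takes finitely many steps between these events.
\end{itemize}
\end{lemma}

\begin{proof}
The machine can keep any fixed number of counters with values in $\{0,\dots,N\}$.
A counter is a mark on its own track of the symbols, and no mark means $0$.
Resetting, incrementing, testing equality, and moving to the marked cell take a bounded number of turns around the ring.
With auxiliary counters we get decrementing, halving, and doubling, and thus access to the binary digits of a counter.

The machine can also operate on the keys of two distinct cells $i$ and $j$.
To compare them, it swaps at $i$, compares at $j$, and swaps at $i$ again.
To exchange them, it swaps at $i$, at $j$, and at $i$ again.

We use the Lehmer code~\cite{Lehmer} of the keys.
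Let $z_i\in\{0,\dots,i-1\}$ be the number of cells $j<i$ whose key is smaller than that of cell $i$.
The machine reads $z_i$ by counting.
If $z_i<i-1$, it increments $z_i$ by exchanging the key of cell $i$ with the next larger key among the cells $j<i$.
This changes no other $z_l$.
Indeed, the relative order of the keys in cells $1,\dots,i-1$ is preserved.
For $l>i$, neither the key of cell $l$ nor the set of keys before it changes.
Decrementing is symmetric.

So the $z_i$ are independent read-write variables, and $z_i$ can hold $\lfloor\log i\rfloor$ bits.
Together they hold $\sigma(N)$ tape squares.
The head position is a pair of counters, and the state of $M$ is kept in the control.
From $\kw{start}$, the machine clears the counters and sets all $z_i$ to $0$.
Each step of $M$ is then performed by a subroutine of fixed size.
\qed
\end{proof}

\subsection{The Cell Game ($C_M$)}

A \emph{cell automaton} has finite sets of \emph{global} and \emph{local} states, a global initial state, and a finite alphabet $\Gamma$.
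Its transitions are labelled by triples $(b,\gamma,\mathit{hit})\in\{0,1\}\times\Gamma\times\bbB$, and some of them are \emph{marked}.

It defines a game on every finite non-empty set $X$ of \emph{cells}.
In round $t$, Adam picks a bit $b_t$, and then Eve names a cell $x_t\in X$ and a letter $\gamma_t\in\Gamma$.
A run of the automaton \emph{carries} a cell whenever it is in a local state.
\begin{itemize}
\item From a global state, the run takes a transition labelled $(b_t,\gamma_t,\mathit{true})$. If the target is local, it starts to carry $x_t$.
\item From a local state carrying $y$, it takes a transition labelled $(b_t,\gamma_t,y=x_t)$. If the target is local, it still carries $y$.
\end{itemize}
A run is \emph{rejecting} if it takes infinitely many marked transitions.
Eve wins the play if no run is rejecting.

\parbf{The rules}
The letters of the cell automaton $C_M$ are \emph{records} of single steps of $R_M$.
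A record contains the old state, the three observations, Eve's bit, the new state, the written symbol, and whether the keys are swapped.
A \emph{pass} begins at each round whose record says that the machine is at cell $1$.
Imagine distinct keys, initially one in each cell of $X$ and one in the hand, that are moved by the recorded swaps.
Then each record makes a claim about the order of two particular keys.
The rules are as follows.
\begin{description}
\item[(C1)] The first round begins a pass and has the old state $\kw{start}$. Every later old state is the previous new state. Every record agrees with the transition function of $R_M$ and with Adam's bit. The state $\kw{start}$ occurs infinitely often.
\item[(C2)] A cell named in a pass is also named in the next pass, if that pass is finite.
\item[(C3)] Draw an edge $x_t\to x_{t+1}$ whenever round $t+1$ does not begin a pass. The edges drawn infinitely often form an acyclic graph.
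\item[(C4)] If a cell was named before, the symbol observed in it is the symbol last written to it.
\item[(C5)] In each round draw an edge from the key claimed smaller to the other key. The edges drawn infinitely often form an acyclic graph.
\end{description}

\parbf{The monitors}
$C_M$ is the union of five monitors, joined by a new initial state.
They use an \emph{error} state, which has a marked loop on every label.
They can also wait in an unmarked global loop and begin their work in any round.

The monitor for (C1) is global.
It remembers the last new state and goes to error on a mismatch.
It may also branch into a state that has a marked loop on records not containing $\kw{start}$.

The monitor for (C2) carries a named cell, waits for the next pass, and goes to error if that pass ends without a hit.
The monitor for (C4) carries a named cell and the written symbol, and checks the symbol at the next hit.

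The monitor for (C3) carries a cell and waits for any number of rounds.
On a hit it may move to a global state.
From there, if the next round does not begin a pass, a marked transition returns to the waiting state, now carrying the newly named cell.

The monitor for (C5) follows a key.
It is in a global state when the key is in the hand, and it carries $y$ when the key is in cell $y$.
When its key is claimed smaller than another key, it may switch to that key by a marked transition, before following the swap.

In the last two monitors, a rejecting run traces an infinite walk in a finite graph, and eventually uses only edges that are drawn infinitely often.
So these edges contain a cycle.
Conversely, a run can go around such a cycle forever by waiting for each next edge.

Thus Eve wins a play iff it obeys (C1)--(C5).
The automaton $C_M$ has $O(|M|)$ global states and $O(1)$ local states.

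\begin{lemma}\label{lem:cells}
Consider the game of $C_M$ on $X$.
\begin{enumerate}
\item[(a)] If $M$ accepts in space $\sigma(|X|)$, then Eve has a winning strategy that names the cells in a fixed cyclic order.
\item[(b)] In every play won by Eve, the records eventually describe a computation of $R_M$, on a ring of at most $|X|$ cells, that visits $\kw{start}$ infinitely often.
\item[(c)] If $M$ does not accept in space $\sigma(|X|)$, then Adam has a winning strategy.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Eve arranges $X$ in a ring, fixes initial symbols and an order of the keys, and reports the computation of $R_M$ truthfully.
In query states she follows her winning strategy for $M$, restarting it at each visit to $\kw{start}$.
All five rules hold.

(b) There are infinitely many passes, since an infinite pass would violate (C3).
By (C2), the sets of cells named in the passes grow, so they are eventually equal to one set $W$.
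Late passes use only edges drawn infinitely often.
Hence each late pass is a Hamiltonian path of the same acyclic graph on $W$.
An acyclic graph has at most one such path.
So Eve eventually names the cells of $W$ in a fixed cyclic order, and announces cell $1$ exactly at the first of them.

Extend the acyclic graph of (C5) to a linear order on the keys.
All late claims about keys are true in this order.
Rules (C4) and (C1) give the rest.

(c) Reachability games are determined, so Adam has a strategy that prevents $M$ from accepting in space $\sigma(|X|)$.
View it as a function of the earlier pairs of bits.
He knows the current state of $R_M$ from the previous record.
In query states he applies this strategy to the bits given in query states since the last $\kw{start}$.

Suppose Eve wins the play.
By (b) and Lemma~\ref{lem:ring}, between two late visits to $\kw{start}$ lies an accepting computation of $M$ in space $\sigma(|W|)\le\sigma(|X|)$.
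It is consistent with Adam's strategy, a contradiction.
\qed
\end{proof}

\subsection{Register Types as Cells ($A_{M,h,r}$)}

Fix $M$ and $h,r\ge1$.
We construct an $r$-register automaton $A_{M,h,r}$ that does not depend on $k$.
The transducer will act as Eve and the environment as Adam.
A cell will be a pair of a \emph{layer} $\lambda\in[h]$ and a $K$-type, where $K$ is a set of values that the transducer has proved it can store.

There is one Boolean input $b$.
The Boolean outputs encode the following letters; unused valuations count as violations of rule (A1) below.
\begin{itemize}
\item $\kw{list}(j,\mu,\mathit{col})$, with a \emph{number} $j$ and a \emph{mode} $\mu$ such that $0\le\mu\le j\le r$, and a \emph{colour} $\mathit{col}\in\{\kw{named},\kw{anon}\}$. We say that the current data-input receives this colour.
\item $\kw{show}$ and $\kw{done}$.
\item $\kw{commit}(\gamma,\lambda)$, with $\gamma\in\Gamma$ and $\lambda\in[h]$.
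\end{itemize}
A \emph{$j$-listing} is a sequence of $\kw{list}$ positions that all have the number $j$ and the same mode.
It ends at its first position with $b=1$, and it is infinite if there is none.
If $j\ge1$ and the mode is $0$, the data-output at its last position is its \emph{selected value}.
A \emph{recital} is a finite sequence $\kw{show}^*\kw{done}$.

\parbf{The rules}
\begin{description}
\item[(A1)] The word starts with an \emph{opening}. This is a sequence of \emph{blocks}, each a $0$-listing followed by a recital, and it ends with the first block that contains the colour $\kw{anon}$. The rest of the word consists of \emph{frames}. A frame is a $1$-listing, \dots, an $r$-listing, and one $\kw{commit}$. The word may stay forever in the opening or in a listing.
\item[(A2)] No value receives both colours, and no value is selected after it was coloured $\kw{anon}$.
\item[(A3)] Every value coloured $\kw{named}$ in a block is a data-output in the recital of that block.
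\end{description}

\parbf{The standard environment}
Given $k$, fix a set $Y=\{d_0,d_1,\dots,d_{k+r}\}$ of $k+r+1$ values.
As long as (A1) is obeyed, the past determines whether the next position belongs to a listing, belongs to a recital, or is a commit.
The \emph{standard environment} behaves as follows.
\begin{itemize}
\item In every listing it presents $d_1,\dots,d_{k+r},d_0,d_0$, with $b=1$ only at the last position.
\item Throughout a recital it presents one fixed value of $Y$. This is a value coloured $\kw{anon}$ if there is one, and $d_0$ otherwise.
\item At a commit it presents $d_0$. We are free to choose the bits $b$ at commits.
\end{itemize}

\parbf{The monitors}
We again mark transitions instead of states.
Doubling the states gives an ordinary co-B\"uchi automaton.

\begin{obs}\label{obs:monitors}
There is an $r$-register automaton with $O(1)$ states that accepts every word obeying (A1)--(A3), and rejects every word that is produced against the standard environment and violates one of these rules.
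\end{obs}

\begin{proof}
For (A2) and (A3), a run stores one coloured value in $\rho_1$, remembers the colour, and watches for a violation involving this value.

For (A1), a constant number of states suffices to check the order of listings, recitals, and commits, and that recitals are finite.
It also suffices to check that the number is $0$ exactly in the opening, that each frame starts with the number $1$, and that a commit follows a listing iff its last number is $r$.
It remains to check that the number and the mode are constant within a listing, and that the number grows by $1$ from one listing of a frame to the next.

For this, a run remembers the number or the mode $z$ at one position, and compares it at a later position of the same or the next listing.
If $z=0$ or $r\le2$, it keeps $z$ in its state.
Otherwise it stores the data-input into $\rho_z$, while its other registers still hold $d_0$.
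It recovers $z$ using the guards
\[
  \psi_{z'}\;=\;(\inp\ne\rho_{z'})\wedge\bigwedge_{l\ne z'}(\inp=\rho_l),\qquad z'\in[r].
\]
If the stored value is $d_0$, none of these guards holds.
Otherwise, as $r\ge3$, only $\psi_z$ can hold, and it holds exactly when $\inp=d_0$.
So the run never raises a false alarm.

Against the standard environment, each of the first $k+r$ positions of a listing is compared with each of the last two positions of that listing, and of the next listing of the frame.
This detects every violation.
\qed
\end{proof}

\parbf{How a frame names a cell}
Let $K\subset\D$ be finite.
Call a word \emph{$K$-regular} if it obeys (A1), has infinitely many frames, uses in its frames the colour $\kw{named}$ exactly for the values in $K$, and selects only values in $K$.
In such a word, the $j$-listing of a frame, with mode $\mu$, imposes a condition on a tuple $\bar v\in\D^r$:
\[
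\begin{array}{ll}
  v_j\text{ is the selected value} &\quad\text{if }\mu=0,\\
  v_j=v_\mu &\quad\text{if }0<\mu<j,\\
  v_j\notin K\cup\{v_1,\dots,v_{j-1}\} &\quad\text{if }\mu=j.
\end{array}
\]
The $r$ conditions of a frame define exactly one $K$-type, and every $K$-type can be defined in this way.
Let $X_K$ be the set of pairs of a layer and a $K$-type, so that $|X_K|=h\cdot B(r,|K|)$.
A frame ending in $\kw{commit}(\gamma,\lambda)$ gives a round of the cell game on $X_K$.
The bit is the value of $b$ at the commit, the cell consists of $\lambda$ and the defined type, and the letter is $\gamma$.
Thus a $K$-regular word defines a play.

\parbf{The simulator}
A state of the \emph{simulator} consists of two flags, $\mathit{picked}$ and $\mathit{match}$, and either a global state of $C_M$, or a local state of $C_M$ together with a layer.
It starts in the initial state of $C_M$, with $\mathit{picked}$ false and $\mathit{match}$ true, and it ignores the opening.

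In a $j$-listing with $j\ge1$, a run must \emph{pick} exactly one position other than the last.
The flag $\mathit{picked}$ enforces this: a run that reaches the last position without picking dies, and otherwise the flag is reset there.
For the letter $\kw{list}(j,\mu,\mathit{col})$, define the test
\[
  \theta=\begin{cases}
    \mathit{true} &\text{if }\mu=0,\\
    \inp=\rho_\mu &\text{if }0<\mu<j,\\
    (\mathit{col}=\kw{anon})\wedge\bigwedge_{l<j}(\inp\ne\rho_l) &\text{if }\mu=j.
  \end{cases}
\]
\begin{itemize}
\item A run in a global state may pick a position where $\theta$ holds, and it stores $\inp$ into $\rho_j$ there. If $\mu=0$, it dies at the last position unless $\out=\rho_j$.
\item A run in a local state never stores. It may pick a position where $\inp=\rho_j$, and it sets $\mathit{match}$ to false if $\theta$ fails there. If $\mu=0$, it also sets $\mathit{match}$ to false if $\out\ne\rho_j$ at the last position.
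\item On $\kw{commit}(\gamma,\lambda)$, a run takes a transition of $C_M$ labelled $(b,\gamma,\mathit{hit})$ and resets $\mathit{match}$ to true. In a global state $\mathit{hit}$ is true, and a local target gets the layer $\lambda$. In a local state with layer $\lambda'$ we have $\mathit{hit}=\mathit{match}\wedge(\lambda'=\lambda)$, and a local target keeps $\lambda'$.
\end{itemize}
The marked transitions are the commit transitions that come from marked transitions of $C_M$.

\begin{obs}\label{obs:simulator}
Consider a $K$-regular word and the play it defines.
\begin{itemize}
\item If the simulator has a rejecting run, then Eve loses the play.
\item The converse holds if the word is produced against the standard environment, $K\subseteq Y$, and $|K|\le k$.
\end{itemize}
\end{obs}

\begin{proof}
Consider a run that survives the listings of a frame.
If it is in a global state, then after the $j$-listing its registers satisfy the first $j$ conditions.
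So at the commit they have the type defined by the frame.
If it is in a local state, its registers are unchanged, and $\mathit{match}$ says whether they satisfy all $r$ conditions.
Hence each infinite run, read at the commits, is a run of $C_M$ with the same marks.
The carried cell consists of the layer and the $K$-type of the registers.
This proves the first item.

For the second item, all registers hold values from $Y$, and every listing presents all of $Y$ before its last position.
So a run in a local state can always pick.
A run in a global state can pick the selected value if $\mu=0$, and the value of $\rho_\mu$ if $0<\mu<j$.
If $\mu=j$, a suitable value exists because $|Y\setminus K|\ge r$.
Thus the simulator can survive every frame from every configuration it reaches at the start of a frame, and it can follow every run of $C_M$.
\qed
\end{proof}

Let $A_{M,h,r}$ be the union of the simulator and the automaton of Observation~\ref{obs:monitors}.

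\subsection{Correctness of the Simulation}

\begin{lemma}\label{lem:standard}
Let $T\models A_{M,h,r}$ be a $k$-register transducer.
Against the standard environment, $T$ ends the opening after one block and determines a set $K\subseteq Y$ with $|K|\le k$.
For all bits at the commits, the resulting word is $K$-regular and Eve wins the play it defines.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:monitors}, the word obeys (A1)--(A3).
Let $K$ be the set of values coloured $\kw{named}$ in the first listing.
During the first recital the data-input is constant.
By (A3), all values of $K$, except possibly this data-input, are in the registers of $T$ when the recital begins.

If $K=Y$, this gives $k+r\le k$, which is false.
So some value is coloured $\kw{anon}$, and the opening has one block.
The data-input of the recital is then outside $K$, and hence $|K|\le k$.

All listings are finite, so there are infinitely many frames.
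Every data-output lies in $Y$, and every value of $Y$ was coloured in the opening.
By (A2), the word is $K$-regular.
Observation~\ref{obs:simulator} shows that Eve wins.
\qed
\end{proof}

\begin{theorem}\label{thm:simulation}
There is a constant $c_1$ such that, for all $M$ and $h,r\ge1$, the automaton $A_{M,h,r}$ has $r$ registers and at most $c_1(h+|M|)$ states, and can be constructed in time polynomial in $|M|+h+r$.
For every $k\ge1$:
\[
  A_{M,h,r}\text{ is $k$-realizable}\quad\Leftrightarrow\quad M\text{ accepts in space }\sigma\big(h\cdot B(r,k)\big).
\]
If $k=1$ and these conditions hold, the transducer can be chosen so that it never stores.
\end{theorem}

\begin{proof}
The size bounds follow from the construction, since $C_M$ has $O(1)$ local states.

Consider direction $\Rightarrow$.
Let $T\models A_{M,h,r}$, and take $K$ from Lemma~\ref{lem:standard}.
We have $|X_K|\le h\cdot B(r,k)$.
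If $M$ does not accept in the stated space, then by Lemma~\ref{lem:cells}(c) Adam has a winning strategy on $X_K$.
Choosing the bits at the commits by this strategy contradicts Lemma~\ref{lem:standard}.

Consider direction $\Leftarrow$.
The transducer keeps $d_0$ in its first register, and stores the first $k-1$ other distinct values that it sees in $0$-listings.
It colours a value $\kw{named}$ if it holds the value or is storing it now, and $\kw{anon}$ otherwise.
In each recital it outputs all the values it holds.

If the opening ends, the registers hold a set $K$ of exactly $k$ values, and they never change again.
The transducer then follows Eve's strategy from Lemma~\ref{lem:cells}(a) on $X_K$, where it refers to the values of $K$ by their register numbers.
It knows each cell in advance, so it can describe the type by the modes and the selected values.
At the commit it reads Adam's bit and outputs Eve's letter and the layer.

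Against every environment, the word obeys (A1)--(A3).
If it has finitely many commits, the simulator takes finitely many marked transitions.
Otherwise the word is $K$-regular and Eve wins its play, so the simulator has no rejecting run by Observation~\ref{obs:simulator}.
\qed
\end{proof}

\begin{remark}
The automaton $A_{M,1,1}$ is $k$-realizable for some $k$ iff $M$ accepts in some space.
So synthesis without a bound on $k$ is undecidable already for $r=1$.
Undecidability of one-register synthesis problems is announced in~\cite{LLPP26}.
\end{remark}

\section{Lower Bounds}

In Sections~\ref{sec:time} and~\ref{sec:states} we take $h=\lfloor n/(2c_1)\rfloor$ and a machine with $|M|\le n/(2c_1)$.
Then $A_{M,h,r}$ has at most $n$ states, and we pad it to exactly $n$ states.
We have $h\cdot B(r,k)\ge m/(4c_1)$.
So for all $n$ above an absolute constant, and all $r$ and $k$,
\begin{equation}\label{eq:space}
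  \sigma\big(h\cdot B(r,k)\big)\;\ge\;\frac{m\log m}{5c_1}.
\end{equation}

\subsection{Running Time}\label{sec:time}

We use the simulation of deterministic time by alternating space~\cite{CKS}, in the following form.
For every deterministic one-tape machine $Z'$ there is an alternating machine that, started with a word $w$ on its tape, accepts in some space iff $Z'$ accepts $w$.
If $Z'$ accepts $w$ within $t$ steps, then space $O(|w|+\log t)$ suffices.
The hidden constant does not depend on $Z'$.
Indeed, Eve guesses the time of acceptance and justifies an entry of the computation table by the three entries before it, and Adam chooses one of these to continue with.
The tape holds only $w$ and the two coordinates, while the entries are kept in the finite control.

\begin{theorem}\label{thm:time}
There is a constant $\varepsilon>0$ such that every algorithm $Z$ that decides bounded synthesis has a threshold $n_0$ with the following property.
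For all $n\ge n_0$ and $r\ge1$ there is an automaton $A$ with $n$ states, $r$ registers, and size polynomial in $n+r$ such that, for every $k\ge1$, the algorithm makes more than $m^{\varepsilon m}$ steps on $(A,k)$.
\end{theorem}

\begin{proof}
We diagonalize against $Z$.
Let $C$ be an integer to be fixed below, and put $t(m)=m^{\lceil m/C\rceil}$.
For the code $V$ of an alternating machine and a number $n_0$, let $V[n_0]$ be the machine that writes $(V,n_0)$ on its tape and then behaves like $V$.
All numbers are written in binary.

Let $Z'$ be a deterministic one-tape machine that does the following on input $(V,n_0,n,r,k)$.
It checks that $n\ge\max(n_0,2c_1)$ and $r,k\ge1$.
It builds $A_{V[n_0],h,r}$ and pads it to $n$ states, rejecting if it already has more.
It runs $Z$ on this automaton and $k$ for $t(m)$ steps, and accepts iff $Z$ has answered ``unrealizable''.

Let $U$ be an alternating machine that, started on $(V,n_0)$, lets Eve append $(n,r,k)$ and then verifies that $Z'$ accepts.
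It depends only on $Z$ and $C$.
Put $M=U[n_0]$.
For fixed $U$ we have $|M|=O(\log n_0)$, so $|M|\le n_0/(2c_1)$ when $n_0$ is large.
For $n\ge n_0$, write $A_{n,r}$ for the padded automaton $A_{M,h,r}$.
Call a triple $(n,r,k)$ with $n\ge n_0$ \emph{fast} if $Z$ answers ``unrealizable'' on $(A_{n,r},k)$ within $t(m)$ steps.
By construction, $M$ accepts in some space iff there is a fast triple.

Suppose $(n,r,k)$ is fast.
Each of $n_0,n,r,k$ is at most $m$.
If $n_0$ is large enough to absorb the constants that depend on $Z$ and $C$, the input $(U,n_0,n,r,k)$ has length $O(\log m)$, and $Z'$ accepts it within $(m\cdot t(m))^{O(1)}$ steps.
Both hidden constants are absolute.
Hence $M$ accepts in space
\[
  c_2\big(\log m+\log t(m)\big)\;\le\;c_2\,(m/C+2)\log m
\]
for an absolute constant $c_2$.
Fix $C\ge6c_1c_2$.
For large $n_0$, this space is at most the right side of~\eqref{eq:space}.
By Theorem~\ref{thm:simulation}, $A_{n,r}$ is $k$-realizable, so the answer of $Z$ is wrong.

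Thus there is no fast triple, and $M$ does not accept in any space.
By Theorem~\ref{thm:simulation} again, no $A_{n,r}$ is $k$-realizable for any $k$.
So $Z$ answers ``unrealizable'' on every $(A_{n,r},k)$, and it takes more than $t(m)\ge m^{m/C}$ steps to do so.
\qed
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:time} together give the complexity $m^{\Theta(m)}$.

\begin{remark}
For fixed $r$ and $k$, the running time stated in~\cite[Cor.~3]{KMB18} is $2^{O(n)}$.
Theorem~\ref{thm:time} shows that this needs a correction: the exponent must be of order $n\log n$, already for $r=k=1$.
The discrepancy comes from the cost assumed there for Boolean synthesis, and it does not affect their reduction.
\end{remark}

\subsection{Number of Transducer States}\label{sec:states}

\begin{theorem}\label{thm:states}
There is a constant $c$ such that the following holds for all $n\ge c$ and $r,k\ge1$ with $n\ge c\log\log m$.
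Some automaton with $n$ states and $r$ registers is $k$-realizable, but only by transducers with at least $m^{m/c}$ states.
\end{theorem}

\begin{proof}
For $e\ge1$, let $M_e$ be a machine that ignores the players' bits, writes $e$ in binary, marks off a field of $2^e$ bits, counts through all values of this field, and accepts.
It has $O(\log(e+1))$ states and makes at least $2^{2^e}$ steps.
It uses space at most $c_32^e$, for an absolute constant $c_3$.

Take the largest $e$ with $c_32^e\le\sigma(h\cdot B(r,k))$.
Then $e\le2\log m$, so $|M_e|\le n/(2c_1)$ if $c$ is large.
By~\eqref{eq:space}, $2^e\ge(m\log m)/(10c_1c_3)$.
By Theorem~\ref{thm:simulation}, the automaton $A_{M_e,h,r}$ is $k$-realizable.

Let $T$ realize it with $k$ registers and a finite set of states $S$.
Run $T$ against the standard environment, with the bit $0$ at every commit.
All frames receive the same inputs, and all register contents lie in $Y$.
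So the sequence of records is eventually periodic, with a period of at most $|S|(k+r+1)^k$ rounds.

By Lemmas~\ref{lem:standard} and~\ref{lem:cells}(b), the state $\kw{start}$ occurs infinitely often, hence in every late period.
Two late occurrences enclose a whole computation of $M_e$, so they are at least $2^{2^e}$ rounds apart.
Therefore
\[
  |S|\,(k+r+1)^k\;\ge\;m^{m/(10c_1c_3)}.
\]
Since $B(r,k)\ge k+r$, we have $(k+r+1)^k\le m^{m/n}\le m^{m/c}$.
It remains to take $c\ge20c_1c_3$.
\qed
\end{proof}

\subsection{Completeness for 2\textsc{ExpTime}}

We finally remove the universal branching from the specification.
The environment will choose the branch, using data-values that the transducer cannot tell apart.
Hiding choices in this way is a standard technique for games of incomplete information~\cite{Reif}.

\begin{lemma}\label{lem:det}
From an automaton $A$ one can construct in polynomial time a deterministic automaton $A'$ such that $A'$ is $1$-realizable iff $A$ is realized by a $1$-register transducer that never stores.
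\end{lemma}

\begin{proof}
Number the transitions of $A$ by bit strings of a common length $\ell$, logarithmic in their number.
The automaton $A'$ has the registers of $A$ and two more, $\rho$ and $\rho'$.
It never writes $\rho$, which thus holds $d_0$.
At the first position it stores the data-input into $\rho'$, and it never writes $\rho'$ again.

It then reads groups of $\ell+1$ positions.
The tests $\inp=\rho'$ at the first $\ell$ positions spell a bit string, which it keeps in its state.
At the last position it takes the transition of $A$ with this number, provided that the source state, the letter, and the guard match.
Otherwise it moves to an accepting sink.
In every state, including this sink, $\out\ne\rho$ overrides all of this and leads to a rejecting sink.
Apart from the rejecting sink, $A'$ visits its set $F$ exactly when the simulated run of $A$ does.
We call the first position of the word and the first $\ell$ positions of each group \emph{auxiliary}.

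Suppose $T\models A$ never stores.
Let $T'$ idle at the auxiliary positions and run $T$ at the others.
It always outputs $d_0$.
The run of $A'$ either enters the accepting sink or follows a run of $A$ on a word of $T$.
So $T'\models A'$.

Conversely, suppose $T'\models A'$ has one register.
It always outputs $d_0$, so its register always holds $d_0$.
Let $T$ never store, and let it simulate $T'$, supplying an empty Boolean input and an empty guard at the auxiliary positions.
Suppose a word of $T$ has a rejecting run in $A$.
Insert auxiliary positions that spell the transitions of this run, using two values different from $d_0$.
The guards of $T'$ at these positions are empty, so we obtain a word of $T'$.
This word is rejected by $A'$, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:complete}
Deciding bounded synthesis is 2\textsc{ExpTime}-complete.
It is 2\textsc{ExpTime}-hard already in each of the following cases:
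\begin{itemize}
\item $k=1$ and the automaton is deterministic;
\item $r=1$ and $k$ is given in binary.
\end{itemize}
\end{theorem}

\begin{proof}
The number $m\le n(k+r)^r$ is at most exponential in the input size, even for binary $k$.
So membership follows from Theorem~\ref{thm:upper}.

For hardness, recall that 2\textsc{ExpTime} equals alternating exponential space~\cite{CKS}.
Fix a language in this class.
From a word $w$ we can compute in polynomial time a machine $M$ and a number $p$, polynomial in $|w|$, such that $M$ accepts in space $2^p$ if $w$ is in the language, and in no space otherwise.

We have $\sigma(B(r,k))\ge(k+1)^r-1$.
This is at least $2^p$ both for $(r,k)=(p+1,1)$ and for $(r,k)=(1,2^p)$.
In both cases Theorem~\ref{thm:simulation} shows that $A_{M,1,r}$ is $k$-realizable iff $w$ is in the language.
In the first case the transducer need not store, so Lemma~\ref{lem:det} makes the automaton deterministic.
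\qed
\end{proof}

The automaton $A'$ forces every data-output to equal one of its registers.
For deterministic specifications of this kind, synthesis \emph{without} a register bound is \textsc{ExpTime}-complete~\cite{EFR21}.
So here the bound on registers makes synthesis harder.

\section{Conclusion}

Bounded synthesis from universal co-B\"uchi register automata takes time $m^{\Theta(m)}$, where $m$ is the number of automaton states times the number of equality types of its registers over $k$ stored values.
The bound is tight for all numbers of registers on both sides.
The problem is 2\textsc{ExpTime}-complete, even for deterministic specifications and a single transducer register.

We have not determined the optimal dependence on the number of priorities for parity specifications.
It would also be interesting to find the optimal exponent for the ordered domains of~\cite{EFK22}.

\end{document}
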